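\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Ent}{Ent}

\title{The complexity catastrophe for adaptive walks\\ on NK fitness landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the adaptive walk on the NK fitness landscape, in which $N$ loci interact in groups of size $K$, for all large $K\le N$. For adjacent, block and random neighborhoods, we prove that after $t=O(1)$ mutations per locus have been tried, the walk has made of order $(N/K)\ln(Kt)$ steps and has fitness of order $N\sqrt{\ln(Kt)/K}$. These are the orders predicted by Weinberger (1991). For random neighborhoods we find the exact constants for small $t$, and the walk exceeds Weinberger's height by a factor $\sqrt2$. We also determine how well \emph{any} evolutionary process can do on the random model. With $Q$ fitness evaluations, where $Q\le 2^K$ is superpolynomial in $N$, the optimum for normal entries is $(1+o(1))N\sqrt{2\ln Q/K}$. With $Q$ polynomial in $K$, no process beats the adaptive walk by more than a constant factor.
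\end{abstract}

\section{Introduction}

Let $H_N=\{0,1\}^N$ be the set of genotypes on $N$ loci, and write $\sigma^j$ for $\sigma$ with its $j$th coordinate flipped. Given $K\le N$, a \emph{structure} is a family $V_1,\dots,V_N$ of $K$-element subsets of $\{1,\dots,N\}$. To each $i$ we attach a \emph{table} of \emph{entries} $Y_{i,\tau}$, $\tau\in\{0,1\}^{V_i}$, and all entries are i.i.d.\ with law $F$. Writing $Y_i(\sigma)=Y_{i,\sigma|_{V_i}}$, the NK fitness of $\sigma$ is
\[
X(\sigma)=\sum_{i=1}^N Y_i(\sigma).
\]
We assume that $F$ has mean $0$ and variance $1$, and that $\int e^{\lambda y}\,dF(y)\le e^{\lambda^2/2}$ for all real $\lambda$. This covers the standardized normal, uniform and $\pm1$ laws.

In the \emph{adjacent} structure, $V_i=\{i,\dots,i+K-1\}$ modulo $N$. In the \emph{block} structure, the loci are split into blocks of size $K$ and $V_i$ is the block of $i$. In the \emph{random} structure, $V_i$ consists of $i$ and $K-1$ other loci chosen uniformly, independently for each $i$. Put $B_j=\{i:j\in V_i\}$ and $d_j=|B_j|$. Call $j$ \emph{regular} if $|d_j-K|\le K^{2/3}$, and call the structure \emph{balanced} if
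\[
\sum_{j\text{ irregular}}(1+d_j)\le N/K^2 .
\]
The adjacent and block structures are balanced. By the Chernoff and Markov inequalities, the random structure is balanced with probability at least $1-e^{-cK^{1/3}}$ for large $K$.

The \emph{adaptive walk} $(\sigma_t)_{t\ge0}$ starts from a uniform genotype. Each locus has a Poisson clock of rate $1$. When the clock of $j$ rings, the walk moves from $\sigma$ to $\sigma^j$ if $X(\sigma^j)-X(\sigma)>\delta$. Here $\delta\in[0,1]$ is a parameter, which may depend on $K$. The classical case is $\delta=0$, in which each step goes to a uniformly chosen fitter neighbor. Let $L_t$ be the number of steps up to time $t$, and let $\sigma_\infty$ be the genotype at which the walk freezes. Our first result holds for every balanced structure.

\begin{theorem}\label{thm-walk}
For every $T\ge1$ there is $C=C(F,T)$ such that, for every balanced structure with $K\ge C$ and all $C/K\le t\le T$,
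\begin{align}
\frac N{\sqrt K}\Big(\sqrt{2\ln(Kt)}-5\Big)&\le \E X(\sigma_t)\le C\,\frac N{\sqrt K}\sqrt{\ln(Kt)},\label{eq-height}\\
\frac1C\,\frac NK\ln(Kt)&\le \E L_t\le C\,\frac NK\ln(Kt).\label{eq-length}
\end{align}
\end{theorem}

The constant $\sqrt2$ in \eqref{eq-height} is attained by the block structure. For the random structure the constant is different.

\begin{theorem}\label{thm-random}
Take the random structure and a bounded $F$. Suppose that $K\to\infty$, $K/N\to0$, $Kt\to\infty$ and $t\ln K\to0$. Then, averaging also over the structure,
\[
\E X(\sigma_t)=(2+o(1))\frac N{\sqrt K}\sqrt{\ln(Kt)},\qquad \E L_t=(1+o(1))\frac NK\ln(Kt).
\]
\end{theorem}

Taking $t=(\ln K)^{-2}$, we see that the walk reaches fitness $(2+o(1))N\sqrt{\ln K/K}$ in $(1+o(1))(N/K)\ln K$ steps.

Next we allow arbitrary dynamics. A \emph{search with budget $Q$} is a randomized algorithm which knows the structure and adaptively reads at most $NQ$ entries. It outputs a genotype $\hat\sigma$ whose $N$ entries it has read. Its computing power is unlimited. Any process that evaluates the fitness of at most $Q$ genotypes and outputs one of them is such a search. This includes every population model with at most $Q$ individuals in total, whatever its rules of mutation, recombination and selection.

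\begin{theorem}\label{thm-search}
For every $\eta>0$ there is $C_\eta$ such that the random structure has the following property with probability tending to $1$ as $K\to\infty$, uniformly in $N\ge K$. For all $Q\ge1$, every search with budget $Q$ satisfies
\begin{equation}\label{eq-search-upper}
\E X(\hat\sigma)\le\frac N{\sqrt K}\Big((1+\eta)\sqrt{2\ln Q}+C_\eta\sqrt{\ln K}\Big).
\end{equation}
Conversely, let $F$ be normal, $Q\le2^K$ and $\ln Q/\ln N\to\infty$. Then, with probability tending to $1$ over the structure, some search that only evaluates the fitness of $Q$ genotypes satisfies
\begin{equation}\label{eq-search-lower}
\E X(\hat\sigma)\ge(1-o(1))\frac N{\sqrt K}\sqrt{2\ln Q}.
\end{equation}
\end{theorem}

A union bound gives $\E\max X\le N\sqrt{2\ln2}$. So for normal $F$ and $K/\ln N\to\infty$, the number of evaluations needed to reach a fraction $x\in(0,1)$ of the maximal fitness is $2^{(x^2+o(1))K}$. Theorem~\ref{thm-search} also controls the walk until it freezes.

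\begin{corollary}\label{cor-frozen}
Fix $a>0$. Suppose that $\delta\ge K^{-a}$, or that $F$ is supported on a lattice. With probability tending to $1$ as $K\to\infty$, the random structure satisfies
\[
(\sqrt2-o(1))\,N\sqrt{\ln K/K}\le\E X(\sigma_\infty)\le C_a\,N\sqrt{\ln K/K}.
\]
For arbitrary $F$ and $\delta$, the upper bound holds for the walk stopped after $NK^a$ steps.
\end{corollary}

\begin{remark}
By monotonicity, all our lower bounds apply to the frozen walk. The upper bounds of Theorem~\ref{thm-walk} cover bounded $t$. By then the time-averaged proportion of beneficial mutations has dropped to $O(\ln K/K)$, by \eqref{eq-length}. We do not prove a matching upper bound for $L_\infty$, nor for $X(\sigma_\infty)$ outside the setting of Corollary~\ref{cor-frozen}. In particular these bounds remain open for the adjacent structure.
\end{remark}

The NK model is due to Kauffman, Levin and Weinberger \cite{KL87,KW89}. Kauffman \cite{Ka93} gave the name \emph{complexity catastrophe} to the observation that the fitness per locus attained by adaptation falls back to the mean as $K$ grows. A heuristic analysis by Weinberger \cite{We91} gave $(N/K)\ln K$ for the length of the walk and $N\sqrt{2\ln K/K}$ for the height of a typical local maximum, for adjacent and random neighborhoods alike. The walk has been analyzed when $K=N$ \cite{MP89,FL92}, and for the block structure \cite{PM95,NK15}, which is a product of such cases. Simulations by Nowak and Krug \cite{NK15} show higher walks for random neighborhoods than for blocks, in line with Theorem~\ref{thm-random}. Hwang, Schmiegelt, Ferretti and Krug \cite{HSFK18} found a related distinction for the number of local maxima.

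Rigorous work on overlapping neighborhoods has dealt with the landscape itself. Local and global maxima were studied in \cite{ES02,DL03,LP04}, and the free energy and overlaps for $K$ proportional to $N$ in \cite{CT25}. Worst-case instances that are hard for evolution appear in \cite{Kaz19}. To our knowledge, neither the height of the walk nor the query complexity had been determined for the adjacent or the random structure.

Our starting point is the paper of Li \cite{Li18}. Following \cite{HM14,BBS17}, and independently of \cite{Ma15}, it locates the phase transition for the existence of increasing paths when $K=N$. It proposes the adaptive walk on the NK model as the problem beyond that one. To treat the walk we combine two classical devices: switching off one locus, as in the cavity method \cite{MPV87}, and differentiating a relative entropy, as in \cite{Ya91}. They show that each step is worth at most two units of entropy (see \eqref{eq-two}), which is sharp for the random structure. Theorem~\ref{thm-search} is in the spirit of the query lower bound of \cite{AM19} for tree-indexed energies. Its key step, Lemma~\ref{lem-list}, is a list-recovery bound for the expander encoding of \cite{ABNNR}. Entropy inequalities are used for list recovery of other codes in \cite{BCDZ}.

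\section{Adaptive walk: general case}\label{sec-general}

In this section we prove Theorem~\ref{thm-walk}. Fix a balanced structure and $t\le T$, with $K$ and $Kt$ large. The constants $c,C>0$ depend only on $F$ and $T$, and $r$ denotes a time in $[0,t]$. Set
\[
\rho=\frac NK,\qquad\theta=\sqrt{2\ln(Kt)},\qquad M_r=\frac{\sqrt K}NX(\sigma_r),\qquad m(r)=\E M_r .
\]
The function $m$ is nondecreasing and $m(0)=0$. Let
\[
s_j(\sigma)=K^{-1/2}\sum_{i\in B_j}Y_i(\sigma),\qquad S_j=s_j(\sigma_r),\qquad S_j'=s_j(\sigma_r^j).
\]
We call $S_j'-S_j$ the \emph{gain} of $j$. Locus $j$ flips at rate $1$ when its gain exceeds $\delta'=\delta/\sqrt K$, and the flip raises $M$ by the gain divided by $\rho$.

Let $\varphi$ and $G$ be the standard normal density and upper tail, and put $g(u)=G(u\wedge\theta)$. We will use
\begin{equation}\label{eq-mills}
\varphi(u)/G(u)\le u_++1,\qquad NtG(\theta)\le\rho .
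\end{equation}
Let $Z_d$ be $K^{-1/2}$ times a sum of $d$ independent samples from $F$. Cram\'er's theorem \cite[Chapter VIII]{Pe75} says that the upper tail at $x$ of the standardized sum is $(1+o(1))G(x)$, uniformly in $x\le d^{1/7}$. Hence there is $\kappa\in[1,2]$, with $\kappa\to1$ as $K\to\infty$, such that
\begin{equation}\label{eq-cramer}
\kappa^{-1}G(u)\le\P(Z_d>u)\le\kappa G(u)\qquad\text{if }|d-K|\le K^{2/3}\text{ and }u\le\theta+1 .
\end{equation}
In particular $\P(Z_d>u)\le\kappa g(u)$ for such $d$ and all $u$.

\subsection{Proof of the upper bound}

Let $U_r$ be the set of loci whose clock has not rung by time $r$, and let $R_r$ be the set of loci that have flipped by time $r$. Call a locus \emph{exceptional} at time $r$ if it is irregular or belongs to $R_r$. Let $\hat S_j$ be the value of $s_j$ at time $r$ for the walk in which the clock of $j$ is switched off.

\begin{lemma}\label{lem-cavity}
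Let $Z_{d_j}$ be independent of $\hat S_j$. For every measurable $f\ge0$,
\[
\E[f(S_j,S_j');\,j\in U_r]=e^{-r}\,\E f(\hat S_j,Z_{d_j}),\qquad
\E[f(S_j,S_j');\,j\notin R_r]\le\E f(\hat S_j,Z_{d_j}).
\]
\end{lemma}

\begin{proof}
The modified walk never consults an entry in which locus $j$ has changed its initial value. Hence, if $j$ is flipped in its state at time $r$, the resulting value of $s_j$ has the law of $Z_{d_j}$ and is independent of $\hat S_j$. The two walks agree up to time $r$ on $\{j\notin R_r\}$, which gives the inequality. The event $\{j\in U_r\}$ is contained in $\{j\notin R_r\}$, has probability $e^{-r}$, and is independent of the landscape and of the modified walk. This gives the equality.
\end{proof}

We compare both the length and the height with
\[
A=\int_0^t\sum_{j\text{ regular}}\E g(\hat S_j)\,dr .
\]

\begin{lemma}\label{lem-rates}
The expected number of exceptional loci at time $t$ is at most $2A+\rho$. Moreover, with $o(1)\to0$ as $K\to\infty$,
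\begin{gather}
(1-o(1))e^{-t}(A-\rho)\le\E L_t\le(1+T)(2A+\rho),\label{eq-LA}\\
c(A-\rho)\le\theta\rho\,m(t).\label{eq-mA}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-cavity} and \eqref{eq-cramer}, the first flip of a regular locus $j$ occurs at expected rate at most $2\E g(\hat S_j)$. There are at most $\rho$ irregular loci, so the first claim follows. Repeated flips occur at rate at most $|R_r|$, which gives the upper bound in \eqref{eq-LA}.

For regular $j$, real $s$ and $0\le x\le1$, \eqref{eq-mills} and \eqref{eq-cramer} give
\[
\P(Z_{d_j}>s+x)\ge\kappa^{-1}e^{-(\theta+2)x}\big(g(s)-G(\theta)\big).
\]
Suppose also that $x\ge\delta'$, and count only the flips of loci in $U_r$. By Lemma~\ref{lem-cavity} and \eqref{eq-mills}, the expected number of steps with gain above $x$ is at least $\kappa^{-1}e^{-t-(\theta+2)x}(A-\rho)$. Taking $x=K^{-1/2}$ proves the lower bound in \eqref{eq-LA}. Taking $x=1/\theta$ proves \eqref{eq-mA}.
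\end{proof}

Let $\nu_r$ be the law of $\sigma_r$ given the landscape, and define
\[
\Lambda(r)=\E\sum_{\sigma}\nu_r(\sigma)\ln\big(2^N\nu_r(\sigma)\big).
\]
This is the relative entropy of the joint law of the landscape and $\sigma_r$, with respect to the law in which $\sigma_r$ is uniform and independent of the landscape. Let $f(\sigma)$ be a function of the landscape whose law does not depend on $\sigma$. The variational formula for relative entropy gives
\begin{equation}\label{eq-DV}
\E f(\sigma_r)\le\Lambda(r)+\ln\E e^{f(\sigma)} .
\end{equation}
Taking $f=\lambda X$ and optimizing over $\lambda$, we get
\begin{equation}\label{eq-cost}
\Lambda(r)\ge\rho\,m(r)^2/2 .
\end{equation}
The next lemma bounds the entropy that the walk can produce.

\begin{lemma}\label{lem-entropy}
We have
\begin{align}
\Lambda(r)&\le C\big(\theta\rho\,m(t)+A+\rho\big)\qquad\text{for all }r\le t,\label{eq-ent1}\\
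\Lambda(t)+\E L_t&\le(4\kappa-\kappa^{-1})A+4\rho+C\theta^2t\,(2A+\rho).\label{eq-ent2}
\end{align}
\end{lemma}

\begin{proof}
For a fixed landscape, $\nu_r$ is strictly positive and
\[
\frac d{dr}\sum_\sigma\nu_r(\sigma)\ln\nu_r(\sigma)=\sum_{\sigma\to\sigma'}\nu_r(\sigma)\ln\frac{\nu_r(\sigma')}{\nu_r(\sigma)},
\]
where the sum is over the allowed moves. To the move $\sigma\to\sigma'=\sigma^j$ we apply the inequality $\ln x\le wx-1-\ln w$, with the weight
\[
w=\Big(\frac{g(s_j(\sigma'))}{g(s_j(\sigma))}\Big)^2 .
\]
Its contribution is then at most $w\,\nu_r(\sigma')+(\ln(1/w)-1)\,\nu_r(\sigma)$. Define
\[
W_-(s,z)=\Big(\frac{g(s)}{g(z)}\Big)^2 1_{\{z<s\}},\qquad W_+(s,z)=2\ln\Big(\frac{g(s)}{g(z)}\Big)1_{\{z>s+\delta'\}} .
\]
Group the terms $w\,\nu_r(\sigma')$ by $\sigma'$, integrate in time and take expectations. Since $\Lambda(0)=0$, we obtain for $t'\le t$
\begin{equation}\label{eq-production}
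\Lambda(t')+\E L_{t'}\le\int_0^{t'}\sum_j\E\big[W_-(S_j,S_j')+W_+(S_j,S_j')\big]\,dr .
\end{equation}
By \eqref{eq-mills}, we have the pointwise bounds
\begin{equation}\label{eq-pointwise}
W_-\le1,\qquad W_+\le C\theta^2,\qquad W_+(s,z)\le2(\theta+1)(z-s)1_{\{z>s+\delta'\}} .
\end{equation}

Now let $Z=Z_{d_j}$ with $j$ regular. We claim that for every $s$,
\begin{equation}\label{eq-averaged}
\E W_+(s,Z)\le2\kappa g(s),\qquad \E W_-(s,Z)\le(2\kappa-\kappa^{-1})g(s)+2\kappa G(\theta).
\end{equation}
The function $W_+(s,\cdot)$ vanishes if $s\ge\theta$. For $s<\theta$,
\[
\E W_+(s,Z)\le2\int_s^\theta\frac{\varphi(u)}{G(u)}\P(Z>u)\,du\le2\kappa G(s).
\]
For $W_-$ we write $g(z)^{-2}=1+\int_{-\infty}^{z\wedge\theta}2\varphi G^{-3}$. If $s\le\theta$, then $\P(u<Z<s)\le\kappa G(u)-\kappa^{-1}G(s)$ for $u<s$, so
\[
\E[g(Z)^{-2};Z<s]\le1+2\kappa\Big(\frac1{G(s)}-1\Big)-\frac{G(s)}\kappa\Big(\frac1{G(s)^2}-1\Big)\le\frac{2\kappa-\kappa^{-1}}{G(s)} .
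\]
If $s>\theta$, we use instead $\E g(Z)^{-2}\le1+2\kappa(1/G(\theta)-1)\le2\kappa/G(\theta)$. Multiplying by $g(s)^2$ proves the claim.

In \eqref{eq-production}, apply Lemma~\ref{lem-cavity} and \eqref{eq-averaged} to the loci that are not exceptional. Apply the first two bounds in \eqref{eq-pointwise} to the exceptional loci, whose expected number is at most $2A+\rho$. This gives \eqref{eq-ent2}. For \eqref{eq-ent1}, treat $W_-$ in the same way, and use the last bound in \eqref{eq-pointwise} for $W_+$ at all loci. The total contribution of $W_+$ is then at most $2(\theta+1)\rho\,m(t)$.
\end{proof}

\paragraph{Proof of the upper bounds in \eqref{eq-height} and \eqref{eq-length}.}
Combining \eqref{eq-cost}, \eqref{eq-ent1} and \eqref{eq-mA} gives $m(t)^2\le C(\theta m(t)+1)$, so $m(t)\le C\theta$. Substituting this into \eqref{eq-mA}, \eqref{eq-LA} and \eqref{eq-ent1} yields
\begin{equation}\label{eq-all}
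m(t)\le C\theta,\qquad A+\E L_t+\sup_{r\le t}\Lambda(r)\le C\theta^2\rho .
\end{equation}
These contain both upper bounds.\qed

\subsection{Proof of the lower bound}

\begin{lemma}\label{lem-average}
For $r\le t$, the average of $\E\hat S_j$ over the regular loci is at most $m(r)+1$.
\end{lemma}

\begin{proof}
Finner's inequality \cite{Fi92} states the following. If nonnegative $f_j$ are functions of independent variables, and each variable enters at most $K$ of the $f_j$, then $\E\prod_jf_j^{1/K}\le\prod_j(\E f_j)^{1/K}$. For $d_j>0$ take $f_j=\exp(Ks_j(\sigma)^2/(4d_j))$. The assumption on $F$ gives $\E f_j\le\sqrt2$. Applying \eqref{eq-DV} to $K^{-1}\sum_j\ln f_j$ and using \eqref{eq-all}, we get
\[
\sum_{j:\,d_j>0}\frac K{d_j}\E S_j^2\le4K(\Lambda(r)+\rho)\le CN\theta^2 .
\]
Also $\E\hat S_j^2\le e^T\E S_j^2$ by Lemma~\ref{lem-cavity}. We have $\hat S_j=S_j$ unless $j\in R_r$, and $\E|R_r|\le C\theta^2\rho$. So the Cauchy--Schwarz inequality and the balance condition give
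\[
\sum_{j\text{ regular}}\E|\hat S_j-S_j|\le\frac{CN\theta^2}{\sqrt K},\qquad\sum_{j\text{ irregular}}\E|S_j|\le\frac{CN\theta}{K^{3/2}} .
\]
Finally $\sum_jS_j=NM_r$, since each table contains $K$ loci. The lemma follows because at least $N(1-K^{-2})$ loci are regular and $m(r)\le C\theta$.
\end{proof}

\paragraph{Proof of the lower bound in \eqref{eq-height}.}
Let $d_*=\lceil K-K^{2/3}\rceil$ and $\psi(u)=\E(Z_{d_*}-u)_+$. This function is convex and nonincreasing. By Jensen's inequality, $\E(Z_d-u)_+\ge\psi(u)$ for $d\ge d_*$. Count only the gains of regular loci in $U_r$. Lemma~\ref{lem-cavity}, Jensen's inequality and Lemma~\ref{lem-average} give
\[
m'(r)\ge\frac{e^{-T}}\rho\sum_{j\text{ regular}}\E\psi(\hat S_j+1)\ge cK\psi(m(r)+2)\ge cK\,\P\big(Z_{d_*}>m(r)+3\big).
\]
Suppose that $m(t)\le\theta-5$. Integrating and using \eqref{eq-cramer}, we find $m(t)\ge cKt\,G(\theta-2)\ge ce^{2\theta}/\theta$. This is a contradiction when $Kt$ is large. Hence $m(t)>\theta-5$.\qed

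\paragraph{Proof of the lower bound in \eqref{eq-length}.}
First let $t\le1/\ln K$, so that $\theta^2t\le2$. By \eqref{eq-cost}, \eqref{eq-ent2} and \eqref{eq-LA},
\[
\rho(\theta-5)^2/2\le\Lambda(t)\le C(\E L_t+\rho).
\]
Thus $\E L_t\ge c\rho\theta^2$. For $1/\ln K<t\le T$, use $L_t\ge L_{1/\ln K}$ and $\ln(Kt)\le2\ln(K/\ln K)$.\qed

\medskip
The last argument has a sharp form. Suppose that $K\to\infty$, $Kt\to\infty$ and $t\ln K\to0$. Then $\theta^2t\to0$ and $\E L_t/\rho\to\infty$, so \eqref{eq-LA} gives $A\le(1+o(1))\E L_t$. By \eqref{eq-cost} and \eqref{eq-ent2}, uniformly over balanced structures,
\begin{equation}\label{eq-two}
\rho\,m(t)^2/2\le\Lambda(t)\le(2+o(1))\,\E L_t .
\end{equation}

\section{Adaptive walk: random case}

We now prove Theorem~\ref{thm-random}, and assume its hypotheses throughout this section. We keep the notation of Section~\ref{sec-general} with $T=1$, and write $\ell=\ln(Kt)$. Expectations now include the structure. Since $|M_r|\le C\sqrt K$ and $\E L_t\le Nt$ for every structure, the unbalanced structures contribute $o(1)$ to $m(t)^2$ and to $\E L_t/\rho$. Averaging \eqref{eq-two} therefore gives $m(t)^2\le(4+o(1))\E L_t/\rho+o(1)$. So it suffices to prove
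\begin{align}
m(t)&\ge(2-o(1))\sqrt\ell,\label{eq-random-lower}\\
\E L_t&\le(1+o(1))\rho\ell.\label{eq-random-upper}
\end{align}

We realize the entries as an i.i.d.\ array $Y_{i,J}$, $J\subseteq\{1,\dots,N\}$, independent of the structure. The genotype $\sigma$ uses the entry for which $J$ is the set of loci of $V_i$ where $\sigma$ differs from $\sigma_0$. Let $\mathcal F_r$ be generated by $\sigma_0$, the clocks up to time $r$, the sets $V_i\setminus U_r$, and the entries $Y_{i,J}$ with $J\cap U_r=\emptyset$. It determines the walk up to time $r$ and the values $y_i=Y_i(\sigma_r)$. Write $\Gamma_j=S_j'-S_j$ for the gain of $j$.

\begin{lemma}\label{lem-gaussian}
For each $r\le t$ there is an event $\mathcal E_r\in\mathcal F_r$, with
\[
\P(\mathcal E_r^c)\le C\ell/(K\sqrt t)=o(1),
\]
on which $|U_r|\ge N/2$ and the following holds. For every $j\in U_r$ there are $\mathcal F_r$-measurable $\mu_j=M_r+O(1)$ and $v_j=2+o(1)$ such that
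\[
\P(\Gamma_j+\mu_j>u\mid\mathcal F_r)=(1+o(1))\,G(u/\sqrt{v_j})\qquad\text{for }u\le10\sqrt{\ln K}.
\]
All error terms are uniform.
\end{lemma}

\begin{proof}
Given $\mathcal F_r$, the sets $(V_i\cap U_r)\setminus\{i\}$ are independent uniform subsets of $U_r\setminus\{i\}$ with known sizes. Let $p_i$ be the ratio of this size to $|U_r\setminus\{i\}|$. For $j\in U_r$ we have
\[
\Gamma_j=K^{-1/2}\sum_i\xi_i(Y_i'-y_i).
\]
Here $\xi_j=1$, the other $\xi_i$ are Bernoulli($p_i$), the $Y_i'$ have law $F$, and all these variables are conditionally independent. Put $p=(K-1)/(N-1)$, and let $\mathcal E_r$ be the event that
\[
|U_r|\ge N/2,\qquad\sum_i(p_i-p)^2\le10K/N,\qquad\Big|\sum_iy_i^2-N\Big|\le t^{1/4}N .
\]

The first condition fails with probability at most $e^{-cN}$. Given $U_r$, the sizes defining the $p_i$ are independent and hypergeometric, and $p_i$ has mean $p$. These sizes have variance at most $K$ and fourth central moment at most $CK^2$. If $|U_r|\ge N/2$, then $\sum_i(p_i-p)^2$ has mean at most $9K/N$ and variance at most $CK^2/N^3$. By Chebyshev's inequality, the second condition then fails with probability at most $C/N$.

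At a fixed genotype, the third condition fails with probability at most $q=2e^{-c\sqrt tN}$, by Hoeffding's inequality. Apply \eqref{eq-DV} to $\ln(1/q)$ times the indicator of failure. For a balanced structure, the third condition fails at $\sigma_r$ with probability at most $(\Lambda(r)+\ln2)/\ln(1/q)$. By \eqref{eq-all} this is at most $C\ell/(K\sqrt t)$. Adding the probability of an unbalanced structure proves the bound on $\P(\mathcal E_r^c)$.

On $\mathcal E_r$, the Cauchy--Schwarz inequality and the boundedness of $F$ give
\[
\sum_ip_iy_i=pX(\sigma_r)+O(\sqrt K),\qquad\sum_ip_i(1+y_i^2)=(2+o(1))K,\qquad\sum_ip_i^2y_i^2=o(K).
\]
The last estimate uses $K/N\to0$. Thus $\Gamma_j$ has conditional mean $-\mu_j=-M_r+O(1)$ and conditional variance $v_j=2+o(1)$. Feller's form of Cram\'er's theorem \cite{Fe43} applies to sums of independent, uniformly bounded variables with total variance $B\to\infty$. It says that the standardized upper tail is $(1+o(1))G(x)$, uniformly in $x\le B^{1/7}$. This gives the claim.
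\end{proof}

\paragraph{Proof of \eqref{eq-random-lower}.}
Fix $\eta\in(0,1)$, let $b=(2-\eta)\sqrt\ell$, and suppose that $m(t)\le(1-\eta)b$. The variable $M_r-M_0$ is nonnegative with mean $m(r)$, and $\E M_0^2=K/N\to0$. By Markov's inequality, $\P(\mathcal E_r\cap\{M_r\le b\})\ge\eta/3$ for all $r\le t$. On this event, Lemma~\ref{lem-gaussian} shows that each $j\in U_r$ has $\Gamma_j>1$ with conditional probability at least $e^{-(1-\eta/2)\ell}$. Therefore
\[
m(t)\ge\frac t\rho\cdot\frac N2\cdot\frac\eta3\,e^{-(1-\eta/2)\ell}=\frac\eta6\,e^{\eta\ell/2}.
\]
This exceeds $b$ for large $\ell$, a contradiction. Now let $\eta\to0$.\qed

\paragraph{Proof of \eqref{eq-random-upper}.}
Fix $\eta\in(0,1)$ and let $b=(2+\eta)\sqrt\ell$. We split the steps into four classes, according to the state just before the step.

\smallskip\noindent{\bf Case 1: the locus is not in $U_r$.}
Consider a balanced structure. Exceptional loci contribute at most $t(2A+\rho)$ in expectation. For the other loci, subtract the two relations of Lemma~\ref{lem-cavity}. This bounds their contribution by $(1-e^{-t})\kappa A$. By \eqref{eq-all} the total is $O(t\ell\rho)=o(\ell\rho)$.

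\smallskip\noindent{\bf Case 2: the locus is in $U_r$, and $\mathcal E_r$ fails.}
The expected number of these steps is at most $Nt\cdot C\ell/(K\sqrt t)=o(\ell\rho)$.

\smallskip\noindent{\bf Case 3: the locus is in $U_r$, $\mathcal E_r$ holds, and $M_r>b$.}
Here $\P(\Gamma_j>0\mid\mathcal F_r)\le2G((b-C)/\sqrt{v_j})\le e^{-\ell}$. The expected number of these steps is at most $Nte^{-\ell}=\rho$.

\smallskip\noindent{\bf Case 4: the locus is in $U_r$, $\mathcal E_r$ holds, and $M_r\le b$.}
By \eqref{eq-mills} and Lemma~\ref{lem-gaussian}, for $0\le u\le1$,
\[
\P(\Gamma_j>u\mid\mathcal F_r)\ge(1-o(1))\,e^{-\gamma u}\,\P(\Gamma_j>0\mid\mathcal F_r),\qquad\gamma=\frac{(\mu_j)_++1}{v_j}+\frac1{\sqrt{v_j}} .
\]
We have $\gamma\delta'\to0$ and $\int_0^1e^{-\gamma u}\,du\ge1/(\gamma+1)$. Hence, with $\omega(x)=x_+/2+C$,
\[
\P(\Gamma_j>0\mid\mathcal F_r)\le(1+o(1))\,\omega(M_r)\,\E\big[\Gamma_j\wedge1;\ \Gamma_j>\delta'\mid\mathcal F_r\big].
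\]
So the expected number of steps in this class is at most $(1+o(1))\E\sum\omega(M)(\Gamma\wedge1)$. The sum runs over these steps, $M$ is the level before the step, and $\Gamma$ is its gain. The intervals $[M,M+(\Gamma\wedge1)/\rho)$ are disjoint subsets of $[M_0,b+1]$, and $\omega$ is nondecreasing. Therefore
\[
\sum\omega(M)(\Gamma\wedge1)\le\rho\int_{-|M_0|}^{b+1}\omega(x)\,dx=\rho\big(b^2/4+O(b+|M_0|)\big).
\]

Summing the four cases gives $\E L_t\le((1+\eta/2)^2+o(1))\rho\ell$. Letting $\eta\to0$ proves \eqref{eq-random-upper}, and with it Theorem~\ref{thm-random}.\qed

\section{Arbitrary search: random case}

In this section we prove Theorem~\ref{thm-search} and Corollary~\ref{cor-frozen}. Fix $\eta\in(0,1/4)$ and let $K$ be large in terms of $\eta$. Constants $C_\eta$ depend only on $\eta$, and $\rho=N/K$ as before.

\subsection{Proof of the upper bound}

Given a set $I$ of tables, call a locus \emph{$I$-deficient} if it lies in fewer than $(1-\eta)|I|/\rho$ of the sets $V_i$, $i\in I$.

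\begin{lemma}\label{lem-expansion}
With probability tending to $1$ as $K\to\infty$, every set $I$ with $|I|\ge NK^{-2/3}$ has at most $C_\eta\rho\ln K$ deficient loci.
\end{lemma}

\begin{proof}
Let $D=\lceil64\eta^{-2}\rho\ln K\rceil$, which is less than $N$. Fix a set $I$ of $n\ge NK^{-2/3}$ tables and a set $J$ of $D$ loci, and put $x=nD/\rho$. The variables $|V_i\cap J|$ are independent. Each stochastically dominates the number of marked items in $K-1$ draws without replacement from $N-1$ items, $D$ of which are marked. That number has mean at least $(1-\eta/2)D/\rho$.

If all of $J$ is $I$-deficient, then $\sum_{i\in I}|V_i\cap J|<(1-\eta)x$. By Chernoff's bound, which remains valid without replacement \cite{Ho63}, this has probability at most $e^{-\eta^2x/8}$. Since $x\ge64\eta^{-2}n\ln K$ and $x\ge DK^{1/3}$, this probability is at most $K^{-4n-2D}$. The number of pairs $(I,J)$ is at most $(eN/n)^n(eN/D)^D\le K^{2n+2D}$. Summing over $n$ completes the proof.
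\end{proof}

From now on we fix a structure with the property in Lemma~\ref{lem-expansion}. The next lemma shows that few genotypes can have many of their entries among those read by a search.

\begin{lemma}\label{lem-list}
Let $P_i\subseteq\{0,1\}^{V_i}$ satisfy $\sum_i|P_i|\le NQ$, where $Q\ge1$. For an integer $n\in[NK^{-2/3},N]$, let $\mathcal C_n$ be the set of genotypes $\sigma$ such that $\sigma|_{V_i}\in P_i$ for at least $n$ indices $i$. Then
\[
\ln|\mathcal C_n|\le\Phi(n):=\rho\Big(\frac{\ln Q}{1-2\eta}+C_\eta\ln K\,\ln\frac{eN}n\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\mathcal C_n$ is nonempty. Let $\sigma$ be uniform on $\mathcal C_n$, and let $I$ consist of the first $n$ indices with $\sigma|_{V_i}\in P_i$. Put $k=2\eta^{-2}\ln K$ and $q=k\rho/n$, so that $q\le kK^{-1/3}\le1$. Let $\mathcal S$ be a random set of tables, independent of $\sigma$, which contains each table independently with probability $q$. Set $J=I\cap\mathcal S$. Writing $\Ent$ for Shannon entropy,
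\[
\ln|\mathcal C_n|=\Ent(\sigma\mid\mathcal S)\le\Ent(J\mid\mathcal S)+\Ent(\sigma\mid J,\mathcal S).
\]
Let $h$ be the binary entropy function. By subadditivity and concavity,
\[
\Ent(J\mid\mathcal S)\le q\sum_ih(\P(i\in I))\le qN\,h(n/N)\le k\rho\ln(eN/n).
\]

Call a locus \emph{thin} if it lies in fewer than $(1-2\eta)k$ of the sets $V_i$, $i\in J$. Given $\sigma$, the number of these sets containing a locus that is not $I$-deficient is binomial, with mean at least $(1-\eta)k$. Such a locus is therefore thin with probability at most $e^{-\eta^2k/2}=1/K$. By Lemma~\ref{lem-expansion}, the expected number of thin loci is at most $C_\eta\rho\ln K$.

Shearer's inequality \cite{CGFS86} states that if each coordinate of a random vector lies in at least $k'$ sets of a family, then its entropy is at most $1/k'$ times the sum of the entropies of its restrictions to these sets. Apply it, given $J$ and $\mathcal S$, to the loci that are not thin. Each thin locus adds at most $\ln2$, so
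\[
\Ent(\sigma\mid J,\mathcal S)\le\frac1{(1-2\eta)k}\,\E\sum_{i\in J}\ln|P_i|+C_\eta\rho\ln K .
\]
By concavity of the logarithm,
\[
\E\sum_{i\in J}\ln|P_i|=q\,\E\sum_{i\in I}\ln|P_i|\le qn\ln(NQ/n)=k\rho\ln(NQ/n).
\]
Adding the bounds proves the lemma.
\end{proof}

\paragraph{Proof of \eqref{eq-search-upper}.}
We may assume that no entry is read twice and that exactly $\lfloor NQ\rfloor$ entries are read. The values read, listed in order, are then i.i.d.\ with law $F$. Let $P_i$ be the set of patterns read in table $i$, and define $\mathcal C_n$ as in Lemma~\ref{lem-list}. Thus $\sigma\in\mathcal C_n$ if and only if at least $n$ of the entries $Y_1(\sigma),\dots,Y_N(\sigma)$ are read.

For each $\sigma$, number those of its entries that are read in the order of reading. Let $X_{n,n'}(\sigma)$ be the sum of the entries with numbers in $(n,n']$. Fix $\sigma$ and $\lambda>0$. As the search proceeds, the product of the factors $e^{\lambda Y-\lambda^2/2}$, over the summands $Y$ of $X_{n,n'}(\sigma)$ read so far, is a supermartingale. It equals $1$ when the $n$th entry of $\sigma$ is read. By optional stopping,
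\[
\E\big[e^{\lambda X_{n,n'}(\sigma)-\lambda^2(n'-n)/2};\ \sigma\in\mathcal C_n\big]\le\P(\sigma\in\mathcal C_n).
\]
Sum over $\sigma$, and note that $\hat\sigma\in\mathcal C_n$ always. For $n\ge NK^{-2/3}$, Lemma~\ref{lem-list} yields
\[
\E e^{\lambda X_{n,n'}(\hat\sigma)}\le e^{\Phi(n)+\lambda^2(n'-n)/2}.
\]
Jensen's inequality and optimization over $\lambda$ give
\begin{equation}\label{eq-block}
\E X_{n,n'}(\hat\sigma)\le\sqrt{2(n'-n)\Phi(n)} .
\end{equation}

Let $n_0=\lceil NK^{-2/3}\rceil$ and $n_k=2^kn_0$, and let $k_*$ be the first $k$ with $n_k\ge\eta N$. We split $X(\hat\sigma)$ at the numbers $n_0,\dots,n_{k_*}$. The first piece is a sum of $n_0$ of the $\lfloor NQ\rfloor$ i.i.d.\ values. Taking the maximum over all such sums, we get
\[
\E X_{0,n_0}(\hat\sigma)\le n_0\sqrt{2\ln(eNQ/n_0)}\le\frac N{\sqrt K}\big(\eta\sqrt{\ln Q}+\sqrt{\ln K}\big).
\]
For $k<k_*$, the ratios $n_k/N$ form a geometric sequence below $\eta$. So \eqref{eq-block} gives
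\[
\sum_{k<k_*}\E X_{n_k,n_{k+1}}(\hat\sigma)\le\frac N{\sqrt K}\big(8\sqrt{\eta\ln Q}+C_\eta\sqrt{\ln K}\big).
\]
For the last piece, \eqref{eq-block} gives
\[
\E X_{n_{k_*},N}(\hat\sigma)\le\frac N{\sqrt K}\Big(\sqrt{\frac{2\ln Q}{1-2\eta}}+C_\eta\sqrt{\ln K}\Big).
\]
Adding the three bounds and renaming $\eta$ proves \eqref{eq-search-upper}.\qed

\paragraph{Proof of Corollary~\ref{cor-frozen}.}
The lower bound follows from \eqref{eq-height} with $t=1$. For the upper bound, call $j$ \emph{heavy} if $d_j>10K$. Since $\E e^{d_j}\le e^{1+(e-1)K}$, we have $\E[d_j;\,d_j>10K]=o(2^{-K})$. So with probability tending to $1$, at most $N2^{-K}$ tables contain a heavy locus.

We simulate the walk by a search. First read these tables completely, together with the entries of $\sigma_0$ and its neighbors. This takes at most $N(K+2)$ entries. After each step, at most $10K(K+1)$ further entries suffice to know the fitness of all neighbors. The first $NK^a$ steps therefore form a search with budget $K^{a+3}$. Now \eqref{eq-search-upper} proves the last assertion of the corollary.

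Suppose that $\delta\ge K^{-a}$, or that $F$ is supported on a lattice and $K$ is large. Then every step raises $X$ by at least $K^{-a}$. Let $X^*=\max_\sigma|X(\sigma)|$. If $X^*\le2N$, the walk freezes within $4NK^a\le NK^{a+1}$ steps. Since $\P(X^*>xN)\le2^{N+1}e^{-x^2N/2}$, the event $\{X^*>2N\}$ contributes $O(1)$ to the expected fitness. Apply the last assertion with $a+1$ in place of $a$.\qed

\subsection{Proof of the lower bound}

\paragraph{Proof of \eqref{eq-search-lower}.}
Let $d=(1-\eta)\log_2Q$, so that $d<K$ and $d/\ln N\to\infty$. Include each locus in a set $W$ independently with probability $d/K$. By Chernoff's bound, some outcome satisfies
\[
|W|\ge(1-\eta)\rho d,\qquad|V_i\cap W|\le(1+\eta/2)d\quad\text{for all }i .
\]
Fix such a $W$. Evaluate $X$ at every genotype whose set of ones is contained in some $V_i\cap W$. This takes at most $NQ^{1-\eta/2}\le Q-1$ evaluations.

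On the subcube of genotypes that vanish outside $W$, the function $X$ is a multilinear polynomial. Each of its monomials is supported in some $V_i\cap W$. By M\"obius inversion, the evaluations determine all its coefficients. The search can therefore compute the maximizer $\hat\sigma$ of $X$ on the subcube, evaluate it, and output it.

It remains to bound this maximum from below. Let $D=C_\eta\rho\ln K$ be the bound in Lemma~\ref{lem-expansion}, and note that $D=o(|W|)$. A greedy construction gives a subset $\mathcal C$ of the subcube with pairwise Hamming distances greater than $D$ and
\[
|\mathcal C|\ge2^{|W|}\Big/\sum_{k\le D}\binom{|W|}k=2^{(1-o(1))|W|}.
\]
For distinct $\sigma,\sigma'\in\mathcal C$, let $I$ be the set of tables on whose loci they agree. Every locus where they differ is $I$-deficient if $I$ is nonempty, so $|I|<NK^{-2/3}$. Hence
\[
\E(X(\sigma)-X(\sigma'))^2\ge2N(1-K^{-2/3}).
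\]
By the Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT07}, $\E\max_{\mathcal C}X$ is at least the expected maximum of $|\mathcal C|$ independent centered normal variables of variance $N(1-K^{-2/3})$. Thus
\[
\E X(\hat\sigma)\ge(1-o(1))\sqrt{2N\ln|\mathcal C|}\ge(1-\eta-o(1))\frac N{\sqrt K}\sqrt{2\ln Q}.
\]
Letting $\eta\to0$ completes the proof of Theorem~\ref{thm-search}.\qed

\begin{remark}
The bound \eqref{eq-search-upper} fails for the adjacent structure, although Theorem~\ref{thm-walk} holds there. Let $F$ be normal and $3\le2K-1\le N$, and start from the zero genotype. For $i=1,\dots,N-K+1$ in turn, evaluate $X$ at the four genotypes obtained by varying the loci $i$ and $i+K-1$. Only table $i$ contains both loci, so the mixed second difference $\Delta_i$ of $X$ is a signed sum of four entries of that table. Keep locus $i$ at its previous value, and set locus $i+K-1$ so that the selected entry enters $|\Delta_i|$ with a plus sign. This entry has mean $\E|\Delta_i|/4=1/\sqrt{2\pi}$, and the remaining $K-1$ tables contribute mean zero. Hence $4N$ evaluations yield expected fitness $(N-K+1)/\sqrt{2\pi}$. On adjacent landscapes the catastrophe is thus a property of the walk, while on random landscapes it affects every search.
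\end{remark}

\end{document}
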